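# Reaction diffusion equations with super-linear absorption: a uniqueness criterion for the Cauchy problem, traces at infinity, classification of solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study nonnegative solutions of $u_t=\Delta u-\psi(u)$ in $R^n\times(0,\infty)$, where $\psi(u)/u$ is positive and nondecreasing and nothing is assumed about growth as $|x|\to\infty$. We show that uniqueness for the Cauchy problem fails exactly when $\int^\infty du/\psi(u)$ converges and the Keller–Osserman integral diverges. For $\psi(u)=u\log^\alpha(1+u)$, this means $1<\alpha\le2$. Uniqueness then fails even for zero initial data, which answers a question of Pinsky in the negative. For every convex $\psi$ in this range we find all the solutions. Each has a trace at spatial infinity, which is an upper semicontinuous function on $S^{n-1}\times[0,\infty)$. The initial data and the trace determine the solution, and the trace is arbitrary apart from a compatibility condition at time zero. We also locate the threshold growth rate of the initial data for existence.

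## 1. Introduction and statement of results.

This paper concerns the equation
$$u_t=\Delta u-\psi(u),\qquad u\ge0,\qquad (x,t)\in R^n\times(0,\infty),\tag{1.1}$$
and its Cauchy problem
$$u\ \text{solves (1.1)},\qquad u\in C(R^n\times[0,\infty)),\qquad u(\cdot,0)=g.\tag{1.2}$$
Solutions are classical, and no growth restriction is placed on $u$ or $g$. Our standing assumption is
$$\psi\ \text{is locally Lipschitz on }[0,\infty),\quad\psi(0)=0,\quad h(s)\equiv\psi(s)/s\ \text{ is positive and nondecreasing}.\tag{F-1}$$
Let $\Psi(s)=\int_0^s\psi$. The Osgood and Keller–Osserman [8, 12] conditions are
$$\int^\infty\frac{ds}{\psi(s)}<\infty,\tag{O}$$
$$\int^\infty\frac{ds}{\sqrt{\Psi(s)}}<\infty.\tag{KO}$$
The second implies the first. Uniqueness is decided by the gap between them:
$$\text{(O) holds and (KO) fails}.\tag{F-2}$$

**Theorem 1.** *Assume (F-1). If (F-2) does not hold, then (1.2) has at most one solution for every $g$. If (F-2) holds, then (1.2) has a continuum of solutions whenever it has one, and in particular when $g=0$.*

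**Example 1.** Let $\psi(u)=u\log^\alpha(1+u)$. Uniqueness holds for $0\le\alpha\le1$, fails for $1<\alpha\le2$, and holds again for $\alpha>2$.

**Remark.** For linear $\psi$, uniqueness is Widder's theorem [16]. For powers it is due to Brezis [2]; see [5] for general operators. Pinsky [13] proved it under an iterated logarithm version of (KO), and Nguyen Phuoc and Véron [11] proved it for convex $\psi$ satisfying (KO). Since uniqueness holds at both ends of the scale, Pinsky suggested that it should hold in between, and left this as an open problem. Under (F-2), two solutions were found in [11] for data lying between two unbounded radial stationary solutions. Our construction for $g=0$ combines that observation with the device, used in [13], of subtracting a solution from a stationary one.

Our main purpose is to find all the solutions when uniqueness fails. Define
$$X(s)=\int_1^s\frac{dr}{\sqrt{2\Psi(r)}},\qquad X(0)=-\infty,\qquad U=X^{-1}.$$
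Then $U''=\psi(U)$, and $U$ is defined on all of $R$ precisely when (KO) fails. Under (F-2), define the *trace at infinity* of a function $u\ge0$ by
$$\operatorname{tr}u(\theta,\tau)=\limsup_{|x|\to\infty,\ x/|x|\to\theta,\ t\to\tau}\big(X(u(x,t))-|x|\big),\qquad(\theta,\tau)\in S^{n-1}\times[0,\infty).$$
It records which translate $U(|x|+b)$ of the stationary profile $u$ reaches in direction $\theta$ at time $\tau$. Let $\mathcal A$ be the set of upper semicontinuous functions $a:S^{n-1}\times[0,\infty)\to[-\infty,\infty)$. We need one more condition:
$$\psi\ \text{is convex}.\tag{F-3}$$

**Theorem 2.** *Assume (F-1), (F-2) and (F-3). Then $u\mapsto\operatorname{tr}u$ is a bijection from the set of solutions of (1.2) with $g=0$ onto $\mathcal A$. For two such solutions, $u_1\le u_2$ if and only if $\operatorname{tr}u_1\le\operatorname{tr}u_2$.*

**Example 2.** In Example 1, up to an additive constant and an error $o(1)$, one has $X(s)=\frac2{2-\alpha}(\log s)^{1-\alpha/2}$ if $1<\alpha<2$, and $X(s)=\log\log s$ if $\alpha=2$. Thus a solution of $u_t=\Delta u-u\log^2(1+u)$ which starts from zero is determined by the upper limits of $\log\log(3+u)-|x|$ at infinity. These may be prescribed to be any function in $\mathcal A$.

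We turn to general initial data. A solution $u$ of (1.1) has *initial measure* $\mu$ if $u(x,t)\,dx$ converges vaguely to the Radon measure $\mu$ as $t\to0$. We will see that there is then a largest solution $u^\infty\le u$ with zero initial data. Set $a_u=\operatorname{tr}u^\infty$. Under (O), define $\Phi$ by $\int_{\Phi(t)}^\infty ds/\psi(s)=t$. This is the solution of $\Phi'=-\psi(\Phi)$ with $\Phi(0)=\infty$.

**Theorem 3.** *Assume (F-1), (F-2) and (F-3).*

*i. If $u$ has an initial measure, then $a_u=\operatorname{tr}u$ for $\tau>0$. If $u_1,u_2$ have initial measures $\mu_1,\mu_2$, then $u_1\le u_2$ if and only if $\mu_1\le\mu_2$ and $a_{u_1}\le a_{u_2}$.*

*ii. If some solution has initial measure $\mu$, then there is a smallest one, $u_\mu$. The function $a_\mu\equiv a_{u_\mu}$ equals $-\infty$ for $\tau>0$. The map $u\mapsto a_u$ is a bijection from the solutions with initial measure $\mu$ onto $\{a\in\mathcal A:a\ge a_\mu\}$. If (1.2) is solvable, its solutions are exactly those with initial measure $g\,dx$.*

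*iii. The map $u\mapsto\operatorname{tr}u$ is a bijection from the solutions of (1.1) with $u\ge\Phi$ onto the upper semicontinuous functions $S^{n-1}\times(0,\infty)\to[-\infty,\infty)$.*

**Remark.** Suppose in addition that $h$ is strictly increasing, $h(0+)=0$, and $h(s)=O(\log^2s)$ as $s\to\infty$. It is proved in [11] that every solution of (1.1) then either has an initial measure or dominates $\Phi$. (The case $n=1$ follows by adding a dummy variable.) For such $\psi$, and so for the whole range $1<\alpha\le2$ in Example 1, *Theorem 3 classifies all nonnegative solutions of (1.1).*

Our last result treats existence and the compatibility condition. Let $\overline\beta(\theta)$ and $\underline\beta(\theta)$ be the upper and lower limits of $X(g(x))-|x|$ as $|x|\to\infty$ and $x/|x|\to\theta$. Write $a_g$ for $a_{g\,dx}$.

**Theorem 4.** *Assume (F-1), (F-2) and (F-3), and let $0\le g\in C(R^n)$. If $\overline\beta<\infty$ on $S^{n-1}$, then (1.2) is solvable and $\underline\beta\le a_g(\cdot,0)\le\overline\beta$. If $\underline\beta(\theta)=\infty$ for some $\theta$, then (1.2) has no solution.*

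In particular, if $g\le Ce^{C|x|^2}$, then $\overline\beta=-\infty$ and every $a\in\mathcal A$ occurs.

We now compare these results with earlier ones. For power nonlinearities, positive solutions are classified by an initial trace alone [10, 6]. Under (F-2), it was shown in [11] that the initial trace does not suffice. It was also shown there that two solutions with the same data coincide if their difference is negligible at infinity compared with every positive radial stationary solution. We know of no previous description of the set of solutions. For the porous medium equation with weak absorption, Chaves and Vázquez [3] constructed a self-similar wave arriving from infinity. Its counterpart here is the solution whose trace is finite at just one point. Representations by semicontinuous functions, in place of measures, are familiar from the max-plus Martin boundary [1].

The admissible growth of $g$ was studied by Shishkov and Véron [14] for Example 1 with $1<\alpha<2$. Their proof excludes data with $\liminf|x|^{-2/(2-\alpha)}\log g>n^{1/(2-\alpha)}$, and they note that it breaks down at $\alpha=2$. By Theorem 4, the threshold is given by translates of $U$. In particular, $U(|x|+C)$ is admissible for every $C$, although for large $C$ it satisfies the weaker explicit condition displayed in the statement of [14, Theorem C].

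Three problems remain open. We do not know whether (F-3) can be removed. We have no explicit description of the admissible measures $\mu$, or of $a_\mu$, beyond Theorem 4. Finally, our proofs use the symmetries of the Laplacian, and it would be interesting to identify the boundary at infinity for the general operators of [13].

Theorems 1–4 are proved in sections two through five respectively. Most of the work is in section three, where we show that a bound on the trace, which is only an upper limit, forces a pointwise comparison.

## 2. Proof of Theorem 1.

Sub- and supersolutions are nonnegative, continuous, and understood in the sense of distributions. A function on $R^n\times(0,\infty)$ is *null* if it tends to $0$ locally uniformly as $t\to0$. We extend null functions by $0$ to $t\le0$. A null subsolution is then a subsolution on $R^{n+1}$, and a null solution is *entire*, that is, a solution on $R^{n+1}$.

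The letters $c,C$ denote positive constants depending only on $n$. We fix a unit vector $e$, and write $\sum_\nu$ for a sum over the $2n$ signed coordinate vectors. Put
$$Q_r(x,t)=\bar B(x,r)\times[t-r^2,t],\qquad\rho(s)=h(s)^{-1/2}.$$

We use three standard facts. Locally bounded families of solutions are precompact. If $w$ is a subsolution and $v$ is a supersolution, then Kato's inequality for $q=(w-v)^+$ reads
$$q_t-\Delta q\le-\big(\psi(v+q)-\psi(v)\big).\tag{2.1}$$
Nonnegative subcaloric functions satisfy
$$w(z)\le Cr^{-n-2}\int_{Q_r(z)}w.\tag{2.2}$$

**Proposition 1.** *Let $w$ be a subsolution and $v$ a supersolution.*

*i. Nonnegative constants, sums and minima of supersolutions, and $\lambda v$ for $\lambda\ge1$ are supersolutions. Maxima of subsolutions, $(w-v)^+$, and $\lambda w$ for $0\le\lambda\le1$ are subsolutions.*

*ii. Let $D$ be a relatively open subset of $R^n\times(t_0,t_1]$, possibly unbounded. If $w$ is bounded in $D$ and $w\le v$ on its parabolic boundary, then $w\le v$ in $D$.*

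*iii. If $w\le v$ for $t>0$, there is a solution $[w]\ge w$ which lies below every supersolution dominating $w$. If $w$ is continuous and $v$ is locally integrable up to $t=0$, then $[w]$ takes the initial values of $w$ continuously.*

*iv. If some supersolution, continuous up to $t=0$, has initial values at least $g$, then (1.2) has a solution $u_g$ lying below every such supersolution. Under (O), $u_g\le\Phi$, and every bounded solution is at most $\Phi$.*

**Proof.** Part (i) follows from the monotonicity of $h$, which makes $\psi$ superadditive, and from Kato's inequality. Part (ii) holds because $(w-v)^+$ is bounded and subcaloric.

For (iii), take the increasing limit of the solutions $u_m$ in $B(0,m)\times(1/m,\infty)$ with boundary values $w$. If $w$ is continuous up to $t=0$, use $B(0,m)\times(0,\infty)$ instead. For (iv), take the increasing limit of the bounded solutions $u_m$ with data $\min(g,m)$. The bound by $\Phi$ follows from (ii).

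To check the initial values in either case, fix a ball and a large $l$. For $m>l$, the function $u_m-u_l$ is null and subcaloric over this ball, and is dominated by the given supersolution. By (2.2), it tends to $0$ as $t\to0$, uniformly in $m$, on smaller balls. $\square$

If $v$ is a supersolution, then $\min(v,\sigma)$ is a supersolution of $u_t=\Delta u-h(\sigma)u$. Hence
$$v(x,t+\delta)\ge\frac{\exp(-h(\sigma)\delta)}{(4\pi\delta)^{n/2}}\int\exp\Big(-\frac{|x-y|^2}{4\delta}\Big)\min(v(y,t),\sigma)\,dy.\tag{2.3}$$

The first lemma says that absorption forces growth backward in time.

**Lemma 1.** *Let $w$ be a subsolution on $R^{n+1}$ with $w(x,t)\ge2s>0$, and let $\ell\ge1$. Then $w(y,\tau)\ge s\exp(\ell)/(2n+1)$ at some point with $|y-x|\le\sqrt n\,\ell\rho(s)$ and $0\le t-\tau\le\ell\rho(s)^2$.*

**Proof.** Put $r=\rho(s)$. Let $M$ be the maximum of $w$ on the box where $\nu\cdot(y-x)\le\ell r$ for all $\nu$ and $0\le t-\tau\le\ell r^2$. The function $q=(w-s)^+$ satisfies $q_t\le\Delta q-r^{-2}q$. By the linear maximum principle, in this box
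$$q(y,\tau)\le M\exp(-\ell)\Big(\exp\frac{t-\tau}{r^2}+\sum_\nu\exp\frac{\nu\cdot(y-x)}r\Big).$$
Evaluate at $(x,t)$. $\square$

The second lemma says that a large value of an entire solution is always accompanied by a ball of large values. It is essential that its constant does not depend on $\psi$. The proof is a growth argument in the tradition of Domar [4]. Julin [7] has an elliptic Harnack inequality with the same uniformity.

**Lemma 2.** *There is a $c_0=c_0(n)\in(0,1)$ with the following property. If $u$ is an entire solution, $u(x,t)\ge s>0$ and $R>0$, then $u\ge c_0s$ on some ball $B(y,c_0R)\times\{\tau\}$ with $|y-x|\le R$ and $|\tau-t|\le R^2$.*

**Proof.** Condition (F-1) is preserved by scaling, so let $s=R=1$ and $(x,t)=0$. By (2.3), there is a $\gamma=\gamma(n)\ge2$ such that, for $0<d\le\min(r,\rho(\sigma))$,
$$u(\cdot,\tau)\ge\sigma\ \text{on }B(y,r)\quad\Longrightarrow\quad u(\cdot,\tau+d^2)\ge\sigma/\gamma\ \text{on }B(y,r+d).$$
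Indeed, each point of the larger ball is within $2d$ of the center of a ball of radius $d$ contained in the smaller one.

For $j\in Z$, put $\rho_j=\rho(\gamma^j)$. Let $r_j$ be the largest $r\in[0,1]$ such that $u\ge\gamma^j$ on some $B(y,r)\times\{\tau\}$ with $|y|\le1$ and $-1\le\tau\le r^2$. Then $r_j$ is nonincreasing in $j$, and
$$r_{j-1}-r_j\ge\min(r_j,\rho_j),\quad\text{if }r_j\le\tfrac12.\tag{2.4}$$

We claim that there are an integer $m\ge1$ and an $A\ge1$, depending only on $n$, such that
$$Q_r(z)\subset Q_1(0),\quad u(z)\ge\gamma^j,\quad u\le\gamma^{j+1}\text{ on }Q_r(z)\quad\Longrightarrow\quad r\le A\min(r_{j-m},\rho_{j-m}).\tag{2.5}$$
Apply Lemma 1 with $s=\gamma^{j-1}$ and $\exp(\ell)>(2n+1)\gamma^2$. It gives $r\le A\rho_{j-1}$, where $A=\sqrt n\,\ell$. Write $z=(y,\tau)$. By (2.2), at some time in $[\tau-r^2,\tau]$ the integral of $u$ over $B(y,r)$ is at least $c\gamma^jr^n$. On that ball, $\min(u,\gamma^{j-1})\ge u/\gamma^2$. Since $h(\gamma^{j-1})r^2\le A^2$, (2.3) gives $u(\cdot,\tau+r^2)\ge\gamma^{j-m}$ on $B(y,r)$, for a suitable $m$. Thus $r\le r_{j-m}$, which proves (2.5).

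Suppose that $r_{-m-1}\le1/(4A)$. For $j\ge0$, set
$$d_j=A(r_{j-m-1}-r_{j-m})+2^{-j-2}.$$
Then $\sum d_j<1$. Starting from $z_0=0$, (2.4) and (2.5) produce points $z_{j+1}\in Q_{d_j}(z_j)\subset Q_1(0)$ with $u(z_{j+1})>\gamma^{j+1}$. This contradicts the continuity of $u$. Hence the lemma holds with $c_0=\min(1/(4A),\gamma^{-m-1})$. $\square$

We can now prove the theorem. If $u_1,u_2$ solve (1.2), then $[(u_1-u_2)^+]$ is a null solution. So for uniqueness it suffices to show that every null solution $u$ vanishes.

*Suppose that (KO) holds.* Then $X(\infty)<\infty$. The supersolution $\sum_\nu U(X(\infty)+\nu\cdot x-R)$ is infinite on the boundary of the cube $(-R,R)^n$, so it dominates $u$ in the cube. Letting $R\to\infty$ gives $u=0$.

*Suppose that (O) fails.* Fix $T$, and put
$$v_k=2^k,\qquad\delta_k=\min\Big(1,\frac{v_k}{4h(\exp v_k)}\Big),\qquad R_k=\tfrac13\sqrt{v_k\delta_k}.$$
Since $\int^\infty dv/h(\exp v)=\infty$, we have $\sum\delta_k=\infty$.

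Let $k\ge4$, and suppose that $u\ge c_0^{-1}\exp v_k$ somewhere in $\bar B(0,R_k)\times[0,T]$. By Lemma 2, $u\ge\exp v_k$ on a ball of radius $c_0\sqrt{\delta_k}$ inside $B(0,3R_k)$, at a time $\tau\le T+1$. Then (2.3) gives
$$u(0,\tau+\delta_k)\ge c\exp\big(v_k-\tfrac14v_k-\tfrac14v_k\big),$$
which is impossible for large $k$. After discarding finitely many $k$, we therefore have
$$u\le\exp(2v_k)\ \text{ on }\bar B(0,R_k)\times[0,T],\qquad\sum R_k^2/v_k=\infty.$$

We finish with Täcklind's argument [15]. Let $I$ be the set of $i\ge0$ such that $2^i\le R_k<2^{i+1}$ for some $k$, and let $\lambda_i=v_k$ for the least such $k$. The $\lambda_i$ are distinct powers of $2$. The terms $R_k^2/v_k$ belonging to a given $i$ sum to at most $8\cdot4^i/\lambda_i$, and those with $R_k<1$ have a finite sum. So the numbers $\tau_i=4^i/(48n\lambda_i)$ satisfy $\sum_I\tau_i=\infty$.

Let $m(r,t)$ be the maximum of $u$ on $\bar B(0,r)\times(-\infty,t]$. For $|x|\le2^{i-1}$ and $t\le T$, compare $u$ with
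$$m(2^i,t-\tau_i)+\sum_\nu\exp\big(2\lambda_i+p(\nu\cdot(y-x)-d)+p^2(\tau-t+\tau_i)\big),\qquad d=\frac{2^{i-1}}{\sqrt n},\quad p=\frac d{2\tau_i},$$
for $y$ in the cube of half-side $d$ about $x$ and $t-\tau_i\le\tau\le t$. This gives
$$m(2^{i-1},t)\le m(2^i,t-\tau_i)+2n\exp(-\lambda_i).$$
Iterate over $i\in I$ with $i\ge i_0$, until the time becomes negative. We obtain $m(2^{i_0-1},T)\le2n\sum_{i\ge i_0}\exp(-\lambda_i)$. Letting $i_0\to\infty$ gives $u=0$.

*Suppose that (F-2) holds.* Let $V$ be the minimal solution with initial data $U(x\cdot e)$. Then
$$V\le\min(U(x\cdot e),\Phi(t)).\tag{2.6}$$
The function $U(x\cdot e)-V$ is a null subsolution. Hence $E=[U(x\cdot e)-V]$ is a null solution, and
$$U(x\cdot e)-\Phi(t)\le E(x,t)\le U(x\cdot e).\tag{2.7}$$
If (1.2) is solvable and $b\in R$, then $[\max(u_g,E(x+be,t))]$ solves (1.2) and differs from $U(x\cdot e+b)$ by at most $\Phi(t)$. Since $U'(y)\to\infty$ as $y\to\infty$, distinct values of $b$ give distinct solutions. $\square$

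## 3. Proof of Theorem 2.

We have $\frac38s^2h(s/2)\le\Psi(s)\le\frac12s^2h(s)$ and $\frac{\log s}{2h(s)}\le\int_{\sqrt s}^sdr/\psi(r)$. Thus (F-2) gives
$$\int^\infty\frac{\rho(s)}s\,ds=\infty,\qquad\frac{h(s)}{\log s}\to\infty,\qquad X(2s)-X(s)\to0\quad(s\to\infty).\tag{3.1}$$
The last property implies that
$$\operatorname{tr}(u+v)=\max(\operatorname{tr}u,\operatorname{tr}v),\qquad\operatorname{tr}(\lambda u)=\operatorname{tr}u\quad(\lambda>0).\tag{3.2}$$
Every trace is upper semicontinuous by its definition.

For large $k$, choose $\alpha_k$ with $h(\alpha_k)=4^k$, and set
$$s_k=2\alpha_k,\qquad\Pi_k(\ell)=\{(x,t):|x|\le\ell2^{-k},\ |t|\le\ell4^{-k}\}.$$
By (3.1), $\log s_k=o(4^k)$.

The idea is to attribute a value $s_k$ of a subsolution to a single earlier point where its value is $s_{k+1}$. Selecting one point loses a power of $2^k$. By Lemma 1, this loss is recovered by a displacement of order $k2^{-k}$, and these displacements are summable.

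Say that a level $s$ *feeds* a level $s'$ *at distance $d$, with delay $\delta$ and error $\Pi$*, if every entire solution $u$ has the following property:
$$u(x,t)\ge s,\quad|x'-x|\le d\quad\Longrightarrow\quad u\ge s'\ \text{somewhere in }(x',t+\delta)+\Pi.$$
If $s$ feeds $s'$ and $s'$ feeds $s''$, then $s$ feeds $s''$, and the distances, delays and errors add. To see this, use an intermediate point on the segment from $x$ to $x'$.

**Lemma 3.** *There is a $C_1=C_1(n)$ such that the following holds for each $T$ and all $k\ge k_0(T)$. Let $w$ be a null subsolution, let $w(x,t)\ge s_k$ with $t\le T$, and let $s\ge s_k$. Then there is a point $(x',t')$, with $0<t'\le t$ and $w(x',t')\ge s$, such that $s$ feeds $s_k$ at distance $|x-x'|$, with delay $t-t'$ and error $\Pi_k(C_1k)$.*

**Proof.** Since $\sum_{j\ge k}\Pi_j(Cj)\subset\Pi_k(4Ck)$, it suffices to treat $s\le s_{k+1}$ and then iterate. By Lemma 1, there is a point $\bar z=(\bar x,\bar t)\in(x,t)+\Pi_k(Ck)$ with $\bar t\le t$ and
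$$w(\bar z)\ge2^{(3n+3)k}s_k.\tag{3.3}$$
If $w(\bar z)\ge s$, take $(x',t')=\bar z$. The feeding property is then trivial, because the distance and the delay are absorbed by the error. So assume that $w(\bar z)<s$.

Fix a continuous, radially nonincreasing function $\chi$, equal to $1$ on $B(0,\frac12)$ and to $0$ outside $B(0,1)$. Let $P$ be the bounded solution which starts at time $-2\cdot4^{-k}$ from $\frac s2\chi(2^kx)$, and set $P=0$ before that time. By reflection and comparison, $P$ is radially nonincreasing in $x$. Since $h(s/2)\le4^{k+1}$, (2.3) gives $P\ge cs$ on $\Pi_k(1)$, with $c\le1$.

Let $D$ be the product of the closed cube of half-side $4^k$ about $\bar x$ with $[0,\bar t]$, and let $F=D\cap\{w\ge s\}$. Cover $F$ by sets $z_j+\Pi_k(1)$, $1\le j\le J$, where $z_j\in F$ and $J\le C(T+1)2^{(3n+2)k}$. Define
$$v(y,\tau)=c^{-1}\sum_jP\big((y,\tau)-z_j\big)+s\sum_\nu\exp\big(\nu\cdot(y-\bar x)+\tau-4^k\big).$$
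This is a supersolution except at finitely many times, at which it jumps upward. It is at least $s$ on $F$ and on the lateral boundary of $D$. Proposition 1(ii), applied between successive jumps, gives $w\le v$ in $D\setminus F$, and in particular at $\bar z$.

For large $k$, the second term of $v(\bar z)$ is at most $1$, since $\log s_{k+1}=o(4^k)$. By (3.3) and the bound on $J$, one of the points $z_j$, which we call $(x',t')$, satisfies
$$P(\bar x-x',\bar t-t')\ge s_k/c_0,\tag{3.4}$$
provided that $k\ge k_0(T)$.

Now let $u$ be any entire solution with $u(\zeta)\ge s$. Apply Lemma 2 with $R=2^{-k}/c_0$, and compare $u$ with a translate of the subsolution $c_0P$. This gives a point $(y,\tau)\in\zeta+\Pi_k(C)$ such that $u((y,\tau)+\cdot)\ge c_0P$. By (3.4) and radial monotonicity,
$$u\ge s_k\quad\text{on }\bar B(y,|\bar x-x'|)\times\{\tau+\bar t-t'\}.$$
Since $\bar z\in(x,t)+\Pi_k(Ck)$, this is the required feeding property. $\square$

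Applying Lemma 3 to the solution $E$ shows that the feeding distance is measured by $X$.

**Lemma 4.** *There are a $k_1$ and numbers $\epsilon_k\to0$ with the following property. For every null solution $u$ and every $b\in R$, one has $\operatorname{tr}u(\theta,\tau)\ge b$ if and only if, for each $k\ge k_1$,*
$$u\ge s_k\ \text{ at some point within distance }\epsilon_k\text{ of }\big((X(s_k)-b)\theta,\tau\big).\tag{3.5}$$

**Proof.** Sufficiency is clear. For necessity, define $t_k\to0$ by $\Phi(t_k)=s_k$. By (2.7), $E(X(2s_k)e,t_k)\ge s_k$, while $E(x',t')\ge s$ implies $x'\cdot e\ge X(s)$. Apply Lemma 3 with $T=1$. For large $k$, every $s\ge2s_k$ feeds $s_k$ at distance $X(s)-X(2s_k)$, with some delay in $[0,t_k]$ and error $\Pi_k(C_1k)$.

Choose $(y_j,\tau_j)$ with $|y_j|\to\infty$, $y_j/|y_j|\to\theta$ and $\tau_j\to\tau$, such that $\sigma_j=u(y_j,\tau_j)$ satisfies $X(\sigma_j)\ge|y_j|+b-o(1)$. For $p=(X(s_k)-b)\theta$, we have
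$$|y_j-p|=|y_j|-X(s_k)+b+o(1)\le X(\sigma_j)-X(s_k)+o(1).$$
So $p$ lies within $X(2s_k)-X(s_k)+o(1)$ of the ball of radius $X(\sigma_j)-X(2s_k)$ about $y_j$. Use the feeding property and let $j\to\infty$. We obtain (3.5) with
$$\epsilon_k=X(2s_k)-X(s_k)+t_k+2C_1k2^{-k}.\qquad\square$$

Lemma 4 has two consequences. First, $\operatorname{tr}u\in\mathcal A$ for every null solution $u$. Indeed, if $\operatorname{tr}u(\theta,\tau)=\infty$, we could take $b=X(s_k)$ in (3.5), and $u$ would be unbounded near $(0,\tau)$. Second, the inequality $\operatorname{tr}u(\theta,\tau)\ge b$ is preserved under locally uniform limits of null solutions.

**Proposition 2.** *If $w$ is a null subsolution, $u$ is a null solution, and $\operatorname{tr}w\le\operatorname{tr}u$, then $w\le u$.*

**Proof.** *Step 1.* Let $z=(x,t)$ with $t\le T$, and suppose that $w(z)\ge s_k$, where $k\ge k_0(T)$. We show that
$$u\ge s_k\ \text{ somewhere in }z+\Pi_k(C_1k).\tag{3.6}$$
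For $m\ge k$, let $(x_m,t_m)$ be the point given by Lemma 3 with $s=s_m$. Since $w$ is continuous, $|x_m|\to\infty$. Testing the feeding property on the entire solution $U(x\cdot e)$ gives
$$|x_m-x|\le X(s_m)-X(s_k)+C_1k2^{-k}.$$
So $X(s_m)-|x_m|$ is bounded below. Along a subsequence, $x_m/|x_m|\to\theta$, $t_m\to\tau$ and $X(s_m)-|x_m|\to b$, where
$$-\infty<b\le\operatorname{tr}w(\theta,\tau)\le\operatorname{tr}u(\theta,\tau)<\infty.$$
By Lemma 4, $u(y_m,\tau_m)\ge s_m$ at points $(y_m,\tau_m)=((X(s_m)-b)\theta,\tau)+o(1)$. Both $|y_m-x|$ and $|x_m-x|$ equal $X(s_m)-b-x\cdot\theta+o(1)$, and $\tau_m-t_m\to0$. Apply the feeding property to $u$ at $(y_m,\tau_m)$. It shows that $u\ge s_k$ within $o(1)$ of $z+\Pi_k(C_1k)$, and (3.6) follows.

*Step 2.* We show that $w\le Nu$ for some $N=N(n)$. By (3.1), $\sum2^{-k}\log(\alpha_{k+1}/\alpha_k)=\infty$. Hence $\alpha_{k+1}\ge\alpha_k\exp k$ for infinitely many $k$. Take a large $k$ of this kind, and let $z$ be as in Step 1.

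Starting from (3.6), apply Lemma 1 and then Lemma 2. They give $u\ge\alpha_k\exp k$ on a ball $B(y,2^{-k})\times\{\tau\}$ with $(y,\tau)\in z+\Pi_k(Ck)$. Put $\ell=k/20$, and note that $h(\alpha_k\exp k)\le4^{k+1}$. For $|x'-y|\le\ell2^{-k}$ and $\ell4^{-k}\le\delta\le3\ell4^{-k}$, (2.3) gives
$$u(x',\tau+\delta)\ge c\,\ell^{-n/2}\exp(k-12\ell-\ell)\,\alpha_k\ge s_k.$$
Thus $u\ge s_k$ on a translate of $\Pi_k(k/20)$ contained in $z+\Pi_k(C_2k)$, where $C_2=C_2(n)$.

Choose points $\eta_1,\dots,\eta_N\in\Pi_k(C_2k)$ such that every translate of $\Pi_k(k/20)$ inside $\Pi_k(C_2k)$ contains one of them. By rescaling space and time separately, we see that $N$ can be taken to depend only on $n$. The supersolution $\sum_iu(\cdot+\eta_i)$ is at least $s_k$ on $\{w\ge s_k,\ t\le T\}$. Proposition 1(ii), applied in $\{w<s_k\}$, gives
$$\min(w,s_k)\le\sum_{i=1}^Nu(\cdot+\eta_i),\qquad t\le T.$$
As $k\to\infty$, the $\eta_i$ tend to $0$. Since $T$ is arbitrary, $w\le Nu$.

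*Step 3.* We remove the constant by a convexity argument of Marcus and Véron [9]. Let $\kappa\in[0,N]$ be the least number such that $(w-u)^+\le\kappa u$ for all pairs $w,u$ as in the proposition. Suppose that $\kappa>0$. Given such a pair, set $q=(w-u)^+$ and $\lambda=1/(2\kappa)$. Then $u-\lambda q\ge u/2$. By convexity,
$$\psi(u)-\psi(u-\lambda q)\le\lambda\big(\psi(u+q)-\psi(u)\big).$$
Together with (2.1), this shows that $u-\lambda q$ is a supersolution. So the null solution $u'=[u/2]$ satisfies $u/2\le u'\le u-\lambda q$. By (3.2), it has the same trace as $u$. Therefore
$$(1+\lambda)q\le(w-u')^+\le\kappa u'\le\kappa u.$$
This contradicts the minimality of $\kappa$. $\square$

It remains to show that every $a\in\mathcal A$ is a trace. We first construct a solution whose trace is finite at just one point. Let $E^\delta$ equal $E$ for $t\le\delta$, and continue it as the minimal solution with data $E(\cdot,\delta)$. It is a null solution with $E^\delta\le U(x\cdot e)$, and $E^\delta(x,t)\le V(x,t-\delta)$ for $t>\delta$. By (2.7) and upper semicontinuity, $\operatorname{tr}E^\delta(e,0)=\operatorname{tr}E(e,0)=0$. Let $K$ be a subsequential limit as $\delta\to0$. By the second consequence of Lemma 4, $K$ is a null solution with
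$$K\le V,\qquad\operatorname{tr}K(e,0)=0.\tag{3.7}$$

We also need barriers. For $\theta_0\in S^{n-1}$, $b\in R$, $\ell\ge0$ and $r>0$, let
$$W(x,t)=U\Big(\sqrt{|x-\ell\theta_0|^2+r^2}+\ell+b+\frac{nt}r\Big).\tag{3.8}$$
The square root has gradient of length at most $1$ and Laplacian at most $n/r$, so $W$ is a supersolution. Moreover,
$$X(W(x,t))-|x|\to b+\ell(1-\theta\cdot\theta_0)+\frac{n\tau}r,\qquad\text{as }|x|\to\infty,\ \frac x{|x|}\to\theta,\ t\to\tau.\tag{3.9}$$

If $a\equiv-\infty$, take $u=0$. Otherwise, choose a sequence $(\theta_i,\tau_i,a_i)$ dense in the graph of $a$ over $\{a>-\infty\}$, and orthogonal maps $O_i$ with $O_i\theta_i=e$. Put
$$K_i(x,t)=K(O_ix+a_ie,\,t-\tau_i),\qquad u_m=\big[\max_{i\le m}K_i\big]\le\sum_{i\le m}K_i.$$
The $u_m$ form an increasing sequence of null solutions, and $\operatorname{tr}K_i(\theta_i,\tau_i)=a_i$.

Fix $(\theta_0,\tau_0)$, a real $b>a(\theta_0,\tau_0)$, and $r>0$. By upper semicontinuity, there are $\delta,\ell>0$ such that
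$$a(\theta,\tau)\le b+\ell(1-\theta\cdot\theta_0),\qquad\text{for }|\tau-\tau_0|<\delta.$$
Split the indices $i\le m$ into three groups.

- If $\tau_i\ge\tau_0+\delta$, then $K_i=0$ for $t\le\tau_0+\delta$.
- If $|\tau_i-\tau_0|<\delta$, then $x\cdot\theta_i+a_i\le|x-\ell\theta_0|+\ell+b$. So $K_i\le W$, by (2.6) and (3.7).
- Let $u'_m=[\max K_i]$, the maximum being over the indices with $\tau_i\le\tau_0-\delta$, and let $u'_m=0$ if there are none. For $t\ge\tau_0-\delta/2$, this solution is bounded by $m\Phi(\delta/2)$. Hence it is at most $\Phi(t-\tau_0+\delta/2)$.

The sum of $u'_m$, $W$ and the $K_i$ of the first group is a supersolution dominating $\max_{i\le m}K_i$. Therefore
$$u_m\le W+\Phi(\delta/4),\qquad\text{for }t\ge0,\ |t-\tau_0|<\delta/4,\ \text{and all }m.$$
Thus $u=\lim u_m$ is a null solution, and $\operatorname{tr}u(\theta_0,\tau_0)\le b+n\tau_0/r$. As $b$ and $r$ are arbitrary, $\operatorname{tr}u\le a$. On the other hand, $\operatorname{tr}u(\theta_i,\tau_i)\ge a_i$ for all $i$. Density and upper semicontinuity give $\operatorname{tr}u\ge a$. Together with Proposition 2, this proves the theorem. $\square$

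## 4. Proof of Theorem 3.

Two lemmas reduce the theorem to the case of zero initial data.

**Lemma 5.** *If $u_1,u_2$ have initial measures $\mu_1\le\mu_2$, then $(u_1-u_2)^+$ is a null subsolution.*

**Proof.** The local masses of $u_i(\cdot,t)$ are bounded as $t\to0$. Testing (1.1) with a cutoff function then shows that $\psi(u_i)$ is locally integrable up to $t=0$. Extend $q=u_1-u_2$ by zero to $t<0$. In the sense of distributions on $R^{n+1}$,
$$q_t-\Delta q=(\mu_1-\mu_2)\otimes\delta_0-\big(\psi(u_1)-\psi(u_2)\big)\le-\big(\psi(u_1)-\psi(u_2)\big).$$
By Kato's inequality, $q^+$ is subcaloric. It is locally integrable and vanishes for $t<0$, so it is null by (2.2). $\square$

**Lemma 6.** *Let $S$ be a null solution, $v\ge S$ a supersolution, and $w$ a subsolution, for $t>0$. If $w\le v+S$, then $w\le v$.*

**Proof.** Let $q=(w-v)^+\le S$. By (2.1) and convexity,
$$q_t-\Delta q\le-\big(\psi(S+q)-\psi(S)\big).$$
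So $S+q$ is a null subsolution, and it lies below $2S$. By (3.2) and Proposition 2, $S+q\le S$. $\square$

We now construct $u^\infty$. Let $u$ have initial measure $\mu$. Choose a sequence $S_i$ which is dense, for locally uniform convergence, among the null solutions below $u$. The null solutions $[\max_{i\le m}S_i]\le u$ increase with $m$, and are locally bounded in $R^{n+1}$, uniformly in $m$, by (2.2). Their limit is $u^\infty$. By Proposition 1(iii), $u^\infty$ dominates every null subsolution below $u$.

Next, set $u_\mu=[u-u^\infty]$. It lies between $u-u^\infty$ and $u$, so it has initial measure $\mu$. If $v$ is any solution with this initial measure, then $(u-v)^+\le u^\infty$ by Lemma 5, and hence $v\ge u_\mu$. Thus $u_\mu$ is the smallest one. Take for $v$ the solution which equals $u$ up to time $\delta$ and is minimal afterwards. This gives $u_\mu\le\Phi(t-\delta)$ for $t>\delta$. Letting $\delta\to0$, we get $u_\mu\le\Phi$. Since $u-u_\mu$ is a null subsolution below $u$,
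$$u^\infty\le u\le u^\infty+\Phi.\tag{4.1}$$
By (3.2), it follows that $a_u=\operatorname{tr}u$ and $a_\mu=-\infty$ for $\tau>0$.

Suppose that $\mu_1\le\mu_2$ and $a_{u_1}\le a_{u_2}$. By Lemma 5 and Theorem 2,
$$(u_1-u_2)^+\le u_1^\infty\le u_2^\infty.$$
Lemma 6, with $S=u_2^\infty$ and $v=u_2$, gives $u_1\le u_2$. The converse is immediate. This proves (i).

For (ii), part (i) shows that $u\mapsto a_u$ is one-to-one and that $a_u\ge a_\mu$. Given $a\in\mathcal A$ with $a\ge a_\mu$, let $S$ be the null solution with trace $a$. The solution $u=[\max(u_\mu,S)]$ lies between $u_\mu$ and $u_\mu+S$. So it has initial measure $\mu$, and $u^\infty\ge S$. The null subsolution $u^\infty-S$ lies below $u_\mu$, hence below $u_\mu^\infty\le S$. Thus $S\le u^\infty\le2S$, and $a_u=a$. The last assertion of (ii) follows from Lemma 5.

For (iii), note first that the trace of any solution of (1.1) is less than $\infty$ for $\tau>0$, by (i) applied from a positive time. Let $a:S^{n-1}\times(0,\infty)\to[-\infty,\infty)$ be upper semicontinuous. For $\delta>0$, Theorem 2 gives a solution $S_\delta$ which vanishes for $t\le\delta$ and has trace $a$ for $\tau\ge\delta$. Apply (4.1) and Theorem 2 with initial times $\delta/2$ and $\delta$ respectively. For every solution $u$ of (1.1), with traces compared on $\tau>0$, we obtain
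$$\operatorname{tr}u\ge a\ \Longrightarrow\ u\ge S_\delta;\qquad\operatorname{tr}u\le a\ \Longrightarrow\ u\le S_\delta+\Phi(t-\delta)\ \text{ for }t>\delta.\tag{4.2}$$

Suppose that $u_1,u_2\ge\Phi$ both have trace $a$. By convexity and $u_2\ge\Phi$, the function
$$v=u_2+\Phi(t-\delta)-\Phi(t)$$
is a supersolution for $t>\delta$. It dominates both $S_\delta$ and $\Phi(t-\delta)$, so $u_1\le v+S_\delta$ by (4.2). Lemma 6 gives $u_1\le v$. Letting $\delta\to0$ gives $u_1\le u_2$, and by symmetry $u_1=u_2$.

Finally, for $\delta<\eta$ and $t>\eta$, Theorem 2 and (4.2) give
$$S_\eta\le S_\delta\le S_\eta+\Phi(t-\eta).$$
So $S=\lim_{\delta\to0}S_\delta$ is a solution with trace $a$. The solution $[\max(S,\Phi)]\le S+\Phi$ has the same trace and dominates $\Phi$. $\square$

## 5. Proof of Theorem 4.

Suppose that $\overline\beta<\infty$. Fix $\theta_0$ and a real $b>\overline\beta(\theta_0)$. Since $\overline\beta$ is upper semicontinuous, for large $\ell$ we have $\overline\beta(\theta)<b+\ell(1-\theta\cdot\theta_0)$ on the whole sphere. Let $W$ be as in (3.8), with $r=1$. By (3.9), $g\le W(\cdot,0)+M$ for some constant $M\ge0$. By Proposition 1(iv), (1.2) is solvable and $u_g\le W+M$. Hence $a_g(\theta_0,0)\le b$, which proves that $a_g(\cdot,0)\le\overline\beta$.

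Now assume only that (1.2) is solvable, and let $b<\underline\beta(\theta)$ be real. After an orthogonal change of variables, $\theta=e$. Let $W$ be as in (3.8), with $\ell=0$, $r=1$, and $b-1$ in place of $b$. For large $|x|$, we have $U(x\cdot e+b)\le g(x)$ in a cone about $e$, and $U(x\cdot e+b)\le W(x,0)$ outside it. So for some $M\ge0$,
$$U(x\cdot e+b)\le g(x)+W(x,0)+M,\qquad x\in R^n.$$
By (3.7) and the minimality of $V$,
$$K(x+be,t)\le V(x+be,t)\le u_g+W+M.$$
The null subsolution $(K(x+be,t)-W-M)^+$ therefore lies below $u_g^\infty$. Taking traces at $(e,0)$ and using (3.2), we obtain
$$b\le\max\big(a_g(e,0),\,b-1\big).$$
Thus $a_g(\theta,0)\ge\underline\beta(\theta)$ for every $\theta$. Since $a_g\in\mathcal A$, solvability is impossible if $\underline\beta(\theta)=\infty$ for some $\theta$. $\square$
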